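\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The Medvedev--Scanlon conjecture for minimal threefolds]
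{Short proofs of the Bell--Ghioca--Reichstein--Satriano theorems on the
Medvedev--Scanlon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Medvedev--Scanlon conjecture predicts that a dominant rational self-map
in characteristic $0$ has a Zariski dense orbit unless it fixes a non-constant
rational function. Bell, Ghioca, Reichstein and Satriano proved it for
birational maps in positive Kodaira dimension, reduced the case of smooth
minimal threefolds of Kodaira dimension $0$ to Calabi--Yau threefolds, and
treated automorphisms of the latter under a hypothesis on $c_2$. We give short
proofs of these results that quote no theorem from algebraic or arithmetic
dynamics. The main tool is the finite invariant measure that a pluricanonical
form defines over each local field. Our argument also repairs a step in the
original treatment of Calabi--Yau threefolds.
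\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi\colon X\dashrightarrow X$ be a dominant rational self-map of a
variety; all varieties in this paper are irreducible. Following \cite{BGRS},
the \emph{orbit} of a point $x$ consists of the points $\phi^n(x)$, for those
$n\geq0$ such that $\phi^n$ is regular at $x$. The map $\phi$
\emph{preserves a rational fibration} if $f\circ\phi=f$ for some non-constant
rational function $f$. Such functions are expected to be the only obstruction
to the existence of a dense orbit.

\begin{conjecture}[{\cite[7.14]{MS}}]\label{conj:MS}
Suppose that the ground field $k$ is algebraically closed of characteristic
$0$. Then either $\phi$ preserves a rational fibration, or some point of
$X(k)$ has a Zariski dense orbit.
\end{conjecture}

Amerik and Campana \cite{AC} settled the case of uncountable $k$. Over
$\Qbar$, the results closest to our subject, apart from \cite{BGRS} itself,
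are the following.

\smallskip
(1) Amerik \cite{Am} showed that a map of infinite order has an infinite
orbit, and Bell, Ghioca and Tucker \cite{BGT} proved the conjecture for
automorphisms of surfaces. Both proofs use $p$-adic interpolation of orbits.

\smallskip
(2) Ghioca and Scanlon \cite{GS} proved the conjecture for abelian varieties,
using Faltings' theorem. Xie \cite[\S4]{Xie} gave a second proof, in the
framework of his adelic topology.

\smallskip
(3) Li \cite{Li} reduced the case of automorphisms of klt threefolds with
torsion canonical class to that of primitive automorphisms of weak Calabi--Yau
threefolds. His argument takes the cases of surfaces and abelian varieties as
input.

\smallskip
(4) Matsuzawa and Xie \cite{MX} used arithmetic degrees to prove the
conjecture for birational maps of threefolds whose first dynamical degree
exceeds $1$.

\smallskip
Our purpose is to give simple proofs of the four theorems of Bell, Ghioca,
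Reichstein and Satriano \cite[Theorems 1.2, 1.5, 1.6 and 1.7]{BGRS}. The first
concerns positive Kodaira dimension.

\begin{theorem}\label{thm:positive}
Let $X$ be a projective variety over a field of characteristic $0$ with
$\kappa(X)>0$. Then every birational self-map of $X$ preserves a rational
fibration.
\end{theorem}

Fix an embedding $\Qbar\subset\CC$, and let $X$ be a smooth projective variety
with $X(\CC)$ simply connected. It is \emph{hyperk\"ahler} if a symplectic form
spans $H^0(\Omega^2_X)$. It is \emph{Calabi--Yau} if $\dim X\geq3$, $K_X$ is
trivial, and $H^i(\cO_X)=0$ for $0<i<\dim X$. We call a variety \emph{split} if
it is a product of abelian, Calabi--Yau and hyperk\"ahler varieties. By
\emph{abundance in dimension $n$} we mean the statement that $K_X$ is
numerically trivial for every smooth projective minimal $n$-fold with
$\kappa(X)=0$. This is a theorem for $n=3$; see \cite{Ka}.

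\begin{theorem}\label{thm:nfolds}
Assume abundance in dimension $n$. Over $\Qbar$, Conjecture~\ref{conj:MS} for
birational self-maps of smooth projective minimal $n$-folds with $\kappa=0$ is
equivalent to its special case for birational self-maps of split $n$-folds.
\end{theorem}

\begin{theorem}\label{thm:3folds}
Over $\Qbar$, Conjecture~\ref{conj:MS} for birational self-maps of smooth
projective minimal threefolds with $\kappa=0$ is equivalent to its special case
for birational self-maps of Calabi--Yau threefolds.
\end{theorem}

In the last theorem, $c_2(X)$ is viewed as a linear form on $\NS(X)_\RR$.

\begin{theorem}\label{thm:CY}
Let $X$ be a Calabi--Yau threefold over $\Qbar$. Suppose that
\begin{enumerate}
\item $c_2(X)$ is positive on $\Nef(X)\smallsetminus\{0\}$, or
\item $c_2(X)\cdot D=0$ for some non-zero semi-ample divisor class $D$.
\end{enumerate}
Then every automorphism of $X$ satisfies Conjecture~\ref{conj:MS}.
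\end{theorem}

The proofs below differ from the earlier ones in three ways.

First, one short statement, Lemma~\ref{lem:measure}, does the work of four
theorems quoted in \cite{BGRS}: the finiteness of pluricanonical
representations \cite{Ue}, the finiteness of invariant hypersurfaces
\cite{BRS} (see also \cite{Ca}), Rosenlicht's theorem on rational quotients,
and the Viehweg--Zuo bound on singular fibers \cite{VZ}. The lemma and its
proof by integration over local fields are essentially due to Lo Bianco
\cite[Theorem A]{LB}. Our observation is that it suffices for all of these
purposes.

Second, we do without canonical constructions. The pigeonhole principle
replaces the minimal split cover, and the Cayley--Hamilton theorem replaces the
finiteness and classification of $c_2$-contractions \cite{OS}. The existence of
equivariant covers and contractions is known; see \cite{NZ,OS}.

Third, we prove directly the cases of surfaces and abelian varieties that are
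needed, whereas \cite{BGRS} and \cite{Li} quote them. For surfaces we follow
the strategy of \cite{BGT} and \cite[Lemma 5.1]{BGRS}, but one ultrametric
inequality, in the spirit of \cite{Fa}, takes the place of interpolation. For
abelian varieties we choose an independent point, as in \cite{GS}, and apply
Ueno's Gauss map argument \cite[\S10]{Ue} to its orbit closure. Similar
descriptions of invariant subvarieties appear in \cite[Corollary 4.3]{RRZ} and
\cite[\S4]{Xie}.

Besides textbook material we use two classical arithmetic facts, due to Tits
and to Frey--Jarden, and three structure theorems in which no self-map appears.
These are abundance for threefolds, the Beauville--Bogomolov decomposition, and
the characterization of torus quotients by Shepherd-Barron and Wilson. The
first two are also used in \cite{BGRS}, and the third underlies the results of
\cite{OS}. The third is needed for a case that was incorrectly excluded in
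\cite[\S7]{BGRS}; see Remark~\ref{rmk:gap}.

\section{Positive Kodaira dimension: proof of Theorem \ref{thm:positive}}

The following standard lemma allows us to pass to finite covers and, when $p$
is the identity, to iterates. We will pass to iterates without further comment.

\begin{lemma}\label{lem:iterate}
Let $p\colon T\to Y$ be a finite surjective morphism of varieties, and let
$\phi$ and $\psi$ be birational self-maps of $T$ and $Y$ with
$p\circ\phi=\psi^m\circ p$ for some $m\geq1$. If $\phi$ preserves a rational
fibration, then so does $\psi$.
\end{lemma}

\begin{proof}
Take a non-constant $\phi$-invariant function. The coefficients of its minimal
polynomial over $k(Y)$ are $\psi^m$-invariant, and one of them, say $g$, is
non-constant. The coefficients of $\prod_{i=0}^{m-1}(t-g\circ\psi^i)$ are then
$\psi$-invariant and not all constant.
\end{proof}

In the next two statements, $X$ is a smooth projective variety with
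$\kappa(X)\geq0$ over an algebraically closed field $k$ of characteristic $0$,
and $\phi$ is a birational self-map of $X$.

\begin{lemma}\label{lem:measure}
If $f\circ\phi=af+b$ for some non-constant $f\in k(X)$ and some $a,b\in k$,
then $\phi$ preserves a rational fibration.
\end{lemma}

\begin{proof}
It is enough to show that $\gamma(t)=at+b$ has finite order. Suppose not. After
an affine change of $f$, either $\gamma(t)=t+1$, or $\gamma(t)=at$ with
$a\in k^*$ of infinite order. Choose $m\geq1$ with $H^0(mK_X)\neq0$, and an
eigenvector $\omega$ of $\phi^*$ in this space. All these data, together with a
point of $X$, are defined over a finitely generated field $k_0$.

In the first case, embed $k_0$ in $F=\CC$. In the second, use
\cite[Lemma 4.1]{Ti}: given an element $a$ of infinite order in the
multiplicative group of a finitely generated field, the field embeds in a local
field $F$ in such a way that $|a|\neq1$. We normalize $|\cdot|$ so that
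multiplication by $c$ scales Haar measure on $F$ by $|c|$.

The set $X(F)$ is a non-empty compact $F$-analytic manifold. Write
$\omega=g\,(dz_1\wedge\dots\wedge dz_d)^{\otimes m}$ in local coordinates. By
the change of variables formula, the measures $|g|^{1/m}dz_1\cdots dz_d$ glue
to a measure $\mu$ on $X(F)$. It is finite and non-zero, and proper
subvarieties have measure zero. Now $\phi$ is an analytic isomorphism between
two open sets of full measure, and it multiplies $\mu$ by a constant because
$\omega$ is an eigenvector. Comparing total masses shows that the constant is
$1$.

Thus $f_*\mu$ is a finite, non-zero, $\gamma$-invariant measure on $F$ with no
mass at $0$. In the two cases put, respectively,
\[
\Omega=\{0\leq\operatorname{Re}t<1\},\qquad
\Omega=\{1\leq|t|<\max(|a|,|a|^{-1})\}.
\]
The sets $\gamma^n(\Omega)$, $n\in\ZZ$, are disjoint, have equal mass, and
cover $F\smallsetminus\{0\}$. So the total mass is $0$ or $\infty$, a
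contradiction.
\end{proof}

\begin{corollary}\label{cor:measure}
The map $\phi$ preserves a rational fibration in each of the following cases:

\smallskip
(a) $h^0(mK_X)\geq2$ for some $m\geq1$;

\smallskip
(b) $\phi$ is an automorphism, and $\phi^*L\simeq L$ for a line bundle $L$ with
$h^0(L)\geq2$;

\smallskip
(c) $\phi$ is an automorphism with infinitely many periodic prime divisors, and
$H^1(\cO_X)=0$.
\end{corollary}

\begin{proof}
In (a) and (b), $\phi^*$ acts linearly and invertibly on the space of sections.
If $s_1,s_2$ are the first two vectors of a basis in which it is upper
triangular, then Lemma~\ref{lem:measure} applies to $f=s_2/s_1$.

In (c), the group $\Pic(X)$ is finitely generated. Hence some non-trivial
integral combination of periodic prime divisors is the divisor of a function
$f$. An iterate of $\phi$ fixes this divisor, so it multiplies $f$ by a
constant, and Lemma~\ref{lem:measure} applies again.
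\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
If the ground field is algebraically closed, resolve the singularities of $X$
and apply Corollary~\ref{cor:measure}(a). In general, this gives a non-constant
function on a geometric component of $X$ that is fixed by an iterate of the
map. The component and the function are defined over a finite extension of the
ground field, so Lemma~\ref{lem:iterate} finishes the proof.
\end{proof}

\section{Split covers over $\Qbar$: proof of Theorem \ref{thm:nfolds}}

We allow singularities in the next proposition because it will be used again in
Section~\ref{sec:CY}.

\begin{proposition}\label{prop:cover}
Let $Y$ be a normal projective variety over $\Qbar$ with smooth locus
$Y^\circ$, and let $\psi$ be a birational self-map of $Y$. Assume that $Y$ is
smooth or that $\psi$ is an automorphism. Suppose that there is a finite
surjection $T_0\to Y_\CC$, \'etale over $Y^\circ_\CC$, with $T_0$ split. Then:

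\smallskip
(a) there is a finite surjection $p\colon T\to Y$ over $\Qbar$, \'etale over
$Y^\circ$, where $T$ is split, and is abelian if $T_0$ is;

\smallskip
(b) some iterate $\psi^m$ lifts to a birational self-map $\phi$ of $T$;

\smallskip
(c) Conjecture~\ref{conj:MS} for $(T,\phi)$ implies Conjecture~\ref{conj:MS}
for $(Y,\psi)$.
\end{proposition}

\begin{proof}
(a) Spread out the factors of $T_0$, with their group laws, volume forms and
symplectic forms, to smooth projective families over a smooth $\Qbar$-variety
$V$. We may arrange that the cover extends to a finite surjection from the
product of these families to $Y\times V$, \'etale over $Y^\circ\times V$. Now
take the fiber over a point of $V(\Qbar)$. Each factor keeps its type, since
fundamental groups and Hodge numbers are constant in a smooth projective family
over the connected manifold $V(\CC)$.

(b) Put $K=\Qbar(Y)$, embed $\Qbar(T)$ in an algebraic closure $\overline K$,
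and extend $\psi^*$ to an automorphism $\sigma$ of $\overline K$. Consider the
extensions of $K$ in $\overline K$ that have degree $\deg p$ and are unramified
over $Y^\circ$. There are finitely many, because the \'etale fundamental group
of $Y^\circ$ is topologically finitely generated. Moreover, $\sigma$ permutes
them. This is clear if $\psi$ is an automorphism. If $Y$ is smooth, then by
purity of the branch locus an extension is unramified over $Y$ exactly when it
is unramified at every divisorial valuation of $K$, and $\sigma$ preserves this
condition. Hence some $\sigma^m$ maps $\Qbar(T)$ onto itself, which gives
$\phi$.

(c) Suppose that $\psi$ preserves no rational fibration. By
Lemma~\ref{lem:iterate} neither does $\phi$, so some $t\in T(\Qbar)$ has a
dense orbit. Whenever $\phi^n$ is regular at $t$, the map $\psi^{mn}$ is
regular at $p(t)$. Indeed, either $\psi$ is an automorphism, or $p$ is \'etale;
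in the latter case a function on $Y$ is regular at $p(t)$ as soon as its
pullback is regular at $t$. So the orbit of $p(t)$ contains the image of the
orbit of $t$, and is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nfolds}]
Split varieties are minimal with $\kappa=0$, which gives one implication.
Conversely, let $X$ be a smooth projective minimal $n$-fold with $\kappa(X)=0$.
By abundance, $K_X$ is numerically trivial. The Beauville--Bogomolov theorem
\cite{Be} says that a smooth complex projective variety with numerically
trivial canonical class has a split finite \'etale cover. Now apply
Proposition~\ref{prop:cover} to $X$.
\end{proof}

\section{Automorphisms that descend to a surface}

From now on, varieties and their points are defined over $\Qbar$. We first
record the shape of an orbit closure.

\begin{lemma}\label{lem:closure}
Let $\phi$ be an automorphism of a variety, $Z$ the closure of the orbit of
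$x$, and $Z_0$ an irreducible component of $Z$ containing $x$. Then
$\phi(Z)=Z$, and there is $m\geq1$ such that $\phi^m(Z_0)=Z_0$ and the
$\phi^m$-orbit of $x$ is dense in $Z_0$.
\end{lemma}

\begin{proof}
The descending chain of closed sets $\phi^n(Z)$ stabilizes, so $\phi(Z)=Z$, and
some $\phi^m$ preserves $Z_0$. If $W\subseteq Z_0$ is the closure of the
$\phi^m$-orbit of $x$, then $Z=\bigcup_{i=0}^{m-1}\phi^i(W)$. Hence
$\dim W=\dim Z$, and $W=Z_0$.
\end{proof}

The next lemma is a special case of Amerik's results \cite{Am}.

\begin{lemma}\label{lem:padic}
If $\psi$ is an automorphism of infinite order of a projective variety $Y$,
then the non-periodic points of $\psi$ are Zariski dense.
\end{lemma}

\begin{proof}
Choose a smooth point $y$ and local parameters $t=(t_1,\dots,t_d)$ at $y$. Then
$Y$, $\psi^{\pm1}$, $y$ and $t$ extend over a ring of $S$-integers in a number
field, with $t$ \'etale along $y$. Let $R$ be the completion of this ring at a
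maximal ideal, of residue characteristic $p$. By Hensel's lemma, $t$ identifies
the set $B$ of points of $Y(R)$ congruent to $y$ modulo $p^2$ with
$(p^2R)^d$. We give $B$ the maximum norm.

Since $Y(R/p^2)$ is finite, we may assume after iteration that $\psi$ fixes $y$
modulo $p^2$. Then $\psi$ acts on $B$ by power series in $R[[t]]$ with constant
terms in $p^2R$. Since $\GL_d(R/p^2)$ is finite, we may also assume that the
linear part is the identity modulo $p^2$. Every iterate $\theta$ of $\psi$ has
the same form, and therefore
\begin{equation}\label{eq:lipschitz}
\|(\theta(s')-s')-(\theta(s)-s)\|\leq|p|^2\,\|s'-s\|
\qquad\text{for all }s,s'\in B.
\end{equation}
In particular, $\theta$ is an isometry of $B$.

Suppose that $s\in B$ has exact period $n>1$. Choose a prime $\ell$ dividing
$n$, and put $\theta=\psi^{n/\ell}$ and $\delta=\theta(s)-s\neq0$. The
ultrametric inequality gives $\|\theta^i(s)-s\|\leq\|\delta\|$ for all
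$i\geq0$. So by \eqref{eq:lipschitz}, each step $\theta^{i+1}(s)-\theta^i(s)$
differs from $\delta$ by at most $|p|^2\|\delta\|$. The first $\ell$ steps sum
to zero, whence $|\ell|\leq|p|^2$. This is false for a prime $\ell$.

Thus every periodic point of $B$ is fixed. The points of $B$ with coordinates
in $p^2\ZZ$ are algebraic, and they are Zariski dense in $Y$ because their
images under $t$ are Zariski dense in $\mathbb A^d$. They remain dense after we
remove the fixed locus of $\psi$, which is a proper closed subset.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $X$ be a smooth projective variety of dimension $2$ or $3$ with
$\kappa(X)\geq0$ and $H^1(\cO_X)=0$. Let $\pi\colon X\to Y$ be a surjective
morphism to a projective surface, and let $\phi$ and $\psi$ be automorphisms of
$X$ and $Y$ with $\pi\circ\phi=\psi\circ\pi$. Then Conjecture~\ref{conj:MS}
holds for $(X,\phi)$. In particular, taking $Y=X$, it holds for automorphisms
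of K3 surfaces.
\end{proposition}

\begin{proof}
Suppose that $\phi$ preserves no rational fibration. Then $\psi$ has infinite
order. By Corollary~\ref{cor:measure}(c), there is a dense open set
$U\subseteq X$ that meets no periodic prime divisor. Shrink it so that $\pi$ is
flat on $U$. By Lemma~\ref{lem:padic}, there is $x\in U$ such that $\pi(x)$ is
not periodic.

Let $Z_0$ be as in Lemma~\ref{lem:closure}. It is periodic, so $\pi(Z_0)$ is not
a point. If $Z_0$ were a curve, then $\pi(Z_0)$ would be a periodic curve, and
by flatness a component of $\pi^{-1}(\pi(Z_0))$ through $x$ would be a periodic
prime divisor. This is impossible because $x\in U$. For the same reason $Z_0$
is not a divisor. Since $\dim X\leq3$, we conclude that $Z_0=X$.
\end{proof}

\section{Proof of Theorem \ref{thm:3folds}}

Abundance holds in dimension $3$ by \cite{Ka}, so Theorem~\ref{thm:nfolds}
reduces us to split threefolds. A split threefold that is not Calabi--Yau is
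either abelian or the product of an elliptic curve and a K3 surface.
Theorem~\ref{thm:3folds} therefore follows from the next two propositions.

\begin{proposition}\label{prop:abelian}
Conjecture~\ref{conj:MS} holds for every birational self-map $\phi$ of an
abelian variety $A$.
\end{proposition}

\begin{proof}
Rational maps between abelian varieties are regular, so $\phi(z)=uz+a$ with $u$
a group automorphism and $a\in A$. We first choose $x\in A$ such that
\begin{equation}\label{eq:independent}
\alpha\in\End(A)\ \text{ and }\ \alpha x\in\End(A)\,a
\quad\Longrightarrow\quad\alpha=0.
\end{equation}
For this we use the fact that the $\Qbar$-points of a non-zero abelian variety
form a group of infinite rank \cite[Theorem 10.1]{FJ}. The algebra
$\Lambda=\End(A)\otimes\QQ$ is finite-dimensional and semisimple. Applying the
fact to the isotypic factors of $A$, we see that every simple $\Lambda$-module
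has infinite multiplicity in $A(\Qbar)\otimes\QQ$, and hence in its quotient by
$\Lambda a$. This quotient therefore contains a free module of rank one, and we
let $x$ be a point whose class generates it.

Suppose that the orbit of $x$ is not dense. Take $Z_0$ and $m$ as in
Lemma~\ref{lem:closure}, so that $r=\dim Z_0<\dim A$. We claim that the abelian
subvariety $B$ generated by $Z_0-x$ has dimension $r$. We may assume $r>0$. The
automorphism $\phi^m|_{Z_0}$ has a dense orbit, so it preserves no rational
fibration. By Corollary~\ref{cor:measure}(a), the regular $r$-forms on a
resolution of $Z_0$ span a space of dimension at most $1$. The restrictions of
the translation-invariant $r$-forms of $A$ are among them, and give the
Pl\"ucker coordinates of the Gauss map $z\mapsto T_zZ_0\subseteq\Lie(A)$. So
the Gauss map is constant, say with value $W$. For large $N$, the variety $B$
is the image of
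\[
Z_0^{2N}\longrightarrow A,\qquad
(z_1,z_1',\dots,z_N,z_N')\longmapsto\sum_i(z_i-z_i').
\]
At smooth points the differential of this map has image $W$. The claim follows
by generic smoothness.

Since $B\neq A$, Poincar\'e reducibility gives a non-zero $\alpha\in\End(A)$
that kills $B$, and in particular kills $\phi^m(x)-x$. Write
$\phi^m(z)=u^mz+a'$, where $a'\in\End(A)\,a$. Then
\[
\alpha(u^m-1)x=-\alpha a'.
\]
By \eqref{eq:independent} we get $\alpha(u^m-1)=0$, and hence $\alpha a'=0$.
Thus $\alpha\circ\phi^m=\alpha$, and $\phi$ preserves a rational fibration.
\end{proof}

\begin{proposition}\label{prop:product}
Let $E$ be an elliptic curve and $S$ a K3 surface. Conjecture~\ref{conj:MS}
holds for every birational self-map $\phi$ of $E\times S$.
\end{proposition}

\begin{proof}
Up to scalars, $E\times S$ has one regular $1$-form and one regular $2$-form.
Their kernels are the tangent spaces to the fibers of the two projections.
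Hence $d\phi$ preserves both kernels, and $\phi=\phi_E\times\phi_S$ for
birational maps $\phi_E$ and $\phi_S$. These are automorphisms, since $E$ is a
smooth curve and $S$ is a minimal non-ruled surface. After iteration, $\phi_E$
is translation by a point $a$.

Suppose that $\phi$ preserves no rational fibration. Then $a$ is not torsion,
and by Proposition~\ref{prop:surface} some $s_0\in S$ has a dense
$\phi_S$-orbit. The closure $Z$ of the orbit of $(0,s_0)$ maps onto $S$. If
$Z\neq E\times S$, then its general fiber over $S$ consists of $d\geq1$ points
of $E$, and their sum defines a rational map $\tau\colon S\dashrightarrow E$.
From $\phi(Z)=Z$ we get $\tau\circ\phi_S=\tau+da$. But $\tau$ is constant,
because $H^0(\Omega_S^1)=0$. So $da=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:CY}}\label{sec:CY}

We will use the following theorem of Shepherd-Barron and Wilson \cite{SW}. In
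this form it is a special case of \cite[Corollary 1.2]{GK}.

\begin{theorem}\label{thm:SW}
Let $Y$ be a complex projective threefold with canonical singularities and
$K_Y\sim0$, and let $\pi\colon X\to Y$ be a projective crepant resolution. If
$c_2(X)\cdot\pi^*H=0$ for an ample divisor $H$, then $Y$ is the quotient of an
abelian threefold by a finite group acting freely outside a finite set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Let $\phi$ be an automorphism of $X$. Then $\phi^*$ preserves both $\Nef(X)$
and the linear form $c_2(X)$.

(1) Let $H$ be ample. The form $c_2(X)$ has a positive minimum on the unit
vectors of $\Nef(X)$, and it is constant on the integral nef classes
$(\phi^n)^*H$. These classes are therefore bounded, and so finite in number.
After iteration, $\phi^*H-H$ is numerically trivial. It is then torsion in
$\Pic(X)$, because $H^1(\cO_X)=0$. Corollary~\ref{cor:measure}(b), applied to a
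multiple of $H$, shows that $\phi$ preserves a rational fibration.

(2) Let $\rho$ be the Picard number of $X$, and put
\[
L=D+\phi^*D+\dots+(\phi^{\rho-1})^*D.
\]
Then $L$ is semi-ample and non-zero, and $c_2(X)\cdot L=0$. A suitable multiple
of $L$ defines a morphism $\pi\colon X\to Y$ with connected fibers onto a
normal projective variety of positive dimension, and is the pullback of an
ample divisor on $Y$.

The summands of $L$ are nef, so $\pi$ contracts a curve exactly when the curve
is orthogonal to their span in $\NS(X)_\RR$. By the Cayley--Hamilton theorem,
$\phi^*$ maps this span onto itself. Thus $\pi$ and $\pi\circ\phi$ contract the
same curves. By the rigidity lemma, $\pi\circ\phi=\psi\circ\pi$ for an
automorphism $\psi$ of $Y$.

\smallskip
{\bf Case 1:} $\dim Y=1$. Since $H^0(\Omega^1_X)=0$, we have $Y\simeq\PP^1$.
Place a fixed point of $\psi$ at infinity. Then $\pi$ is a rational function
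with $\pi\circ\phi=a\pi+b$, and Lemma~\ref{lem:measure} applies.

\smallskip
{\bf Case 2:} $\dim Y=2$. This is covered by Proposition~\ref{prop:surface}.

\smallskip
{\bf Case 3:} $\dim Y=3$. Here $\pi$ is birational, so $K_Y=\pi_*K_X\sim0$ and
$K_X=\pi^*K_Y$. Thus $Y$ has canonical singularities and $\pi$ is crepant. By
Theorem~\ref{thm:SW} and purity of the branch locus, $Y_\CC$ has a finite cover
by an abelian threefold that is \'etale over the smooth locus.
Propositions~\ref{prop:cover} and~\ref{prop:abelian} now give
Conjecture~\ref{conj:MS} for $(Y,\psi)$. If $\psi$ preserves a rational
fibration, so does $\phi$. Otherwise some $y\in Y$ has a dense orbit. The orbit
closure of any $x\in\pi^{-1}(y)$ then maps onto $Y$, so it has dimension $3$
and equals $X$.
\end{proof}

\begin{remark}\label{rmk:gap}
In \cite[\S7]{BGRS} it is asserted that an iterate of $\phi$ fixes the class of
$D$, and it is deduced that $\phi$ preserves a rational fibration when $D$ is
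big. Both assertions can fail. Let $E$ be an elliptic curve with a group
automorphism $\zeta$ of order $3$. The crepant resolution $X$ of
$E^3/\langle\zeta\rangle$ is Calabi--Yau, and the pullback $D$ of an ample
divisor satisfies $c_2(X)\cdot D=0$. Suitable matrices in $\GL_3(\ZZ)$ induce
automorphisms of $X$ with dense orbits \cite[\S3.2]{Og}. By
Corollary~\ref{cor:measure}(b), no iterate of such an automorphism fixes the
class of $D$. Oguiso \cite[Theorem 1.8]{Og} pointed out and corrected the
corresponding problem in work on the Kawaguchi--Silverman conjecture, using the
classification in \cite{OS}.
\end{remark}

\begin{remark}
If $\psi$ is an automorphism in Proposition~\ref{prop:cover}, then so is its
lift, because $T$ is the normalization of $Y$ in $\Qbar(T)$. Moreover, the
Picard number of $T$ is at least that of $Y$. So the conditional statement
\cite[Corollary 1.9]{BGRS}, on automorphisms of minimal threefolds of large
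Picard number, also follows from the proofs above.
\end{remark}

\end{document}
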